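\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ma}{\mathfrak M_A}
\newcommand{\mb}{\mathfrak M_B}
\newcommand{\tX}{\widetilde X}
\newcommand{\oD}{\overline D}
\newcommand{\sA}{\mathscr A}
\newcommand{\sF}{\mathscr F}
\newcommand{\step}[1]{\par\smallskip\emph{Step #1}:}

\begin{document}

\title[A short construction of Gleason parts]
{A short construction of Gleason parts\\ in the absence of analytic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izzo and Papathanasiou proved that every $\sigma$-compact, completely regular
space is a Gleason part in some maximal ideal space that has no analytic discs.
We give a short, self-contained proof, in which copies of one explicit algebra
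are glued together over a Blaschke sequence. The same construction covers the
metrizable case. A variant realizes every $\sigma$-compact subspace of a
Euclidean space as a Gleason part in a polynomial hull without analytic discs,
which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

An analytic disc in the maximal ideal space of a uniform algebra always lies
within one Gleason part, and Andrew Gleason~\cite{Gleason} introduced parts as a
means of finding such discs. Two results of the 1960s showed the limits of this
program. Gabriel Stolzenberg~\cite{Stol} found a nontrivial polynomial hull with
no analytic discs at all, and John Garnett found that a part is subject to no
topological restrictions beyond the obvious ones.

\begin{theorem}[{\cite[Theorem~2]{Garnett}}]\label{Garnett}
Every $\sigma$-compact, completely regular space is homeomorphic to a Gleason
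part $P$ of a uniform algebra whose restriction to $P$ consists of all the
bounded continuous functions on $P$.
\end{theorem}

Alexander Izzo and Dimitris Papathanasiou~\cite{IP} showed that the two
phenomena can occur in the same algebra. Our main purpose is to give a simpler
proof of their theorem, which we state together with its metrizable form.
Garnett's theorem follows from the case $\tX=\beta X$.

\begin{theorem}[{\cite[Theorem~1.2]{IP}}]\label{T:1}
Let $\tX$ be any compactification of a $\sigma$-compact, completely regular
space $X$. There are a compact Hausdorff space $K$, a uniform algebra $B$ on
$K$, and a Gleason part $P\subset\mb\setminus K$ such that $P$ is homeomorphic
to $X$, the algebra $B|P$ is isometrically isomorphic to $C(\tX)$, and there are
no analytic discs in $\mb$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{IP}}]\label{T:2}
If $\tX$ is metrizable, then in Theorem~\ref{T:1} the spaces $K$ and $\mb$ can
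be taken to be metrizable.
\end{theorem}

With more work, the method also produces finitely generated algebras.

\begin{theorem}\label{T:3}
Let $\tX\subset\R^m$, $m\geq1$, be a compactification of a $\sigma$-compact
space $X$. Put $N=m+3$ if $X$ is locally compact, and $N=2m+3$ otherwise. There
are a compact set $K\subset\C^N$ and a Gleason part
$P\subset\widehat K\setminus K$ for $P(K)$ such that $P$ is homeomorphic to $X$,
the algebra $P(K)|P$ is isometrically isomorphic to $C(\tX)$, and there are no
analytic discs in $\widehat K$.
\end{theorem}

A $\sigma$-compact metrizable space is separable and so has a metrizable
compactification. A subspace of $\R^m$ has a compactification in $\R^m$, namely
the closure of a bounded homeomorphic copy. For locally compact $X$,
Theorem~\ref{T:3} is \cite[Theorem~1.4]{IP}, with $m+3$ in place of the dimension
$2m+2$ stated there. The general case answers a question left open in~\cite{IP}.
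Since parts are always $\sigma$-compact, it shows that the Gleason parts in
polynomial hulls are, up to homeomorphism, exactly the $\sigma$-compact
subspaces of Euclidean spaces.

The proof of Theorem~\ref{T:1} in \cite{IP} treats compact and noncompact $X$
separately. In the second case it follows Garnett in placing $X$ inside a larger
part, built from a polydisc with one coordinate for each point of
$\tX\setminus X$. That part is then cut down by an inverse limit of Brian Cole's
root extensions~\cite{Cole}. We adjoin the roots first, before $X$ enters, and
the single list of equations
\[
2w_n^n=z(z-c_n),\qquad n=2,3,\ldots,
\]
then suffices. It defines a space $W$ lying over the unit disc, with no analytic
discs and with a one-point part $p$ over the origin. We write $X$ as an
increasing union of compact sets $X_n$, take a copy of $W$ for each point of
$\tX$, and glue together the copies indexed by $X_n$ along the fiber over
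$1-2^{-n}$. The Schwarz lemma puts the copies of $p$ indexed by $X$ into one
part, and the tails of a Blaschke product keep the other copies out. There is no
polydisc, no iteration, and no division into cases, and none of the results of
Cole or Garnett is assumed. (The construction in \cite{IP} has the by-product,
not included in the statement of the theorem, that all parts other than $P$ are
trivial. We make no claim about the other parts.)

The ingredients have earlier sources. Garnett~\cite{Garnett} already glued a
family of copies of one algebra at a point, and he used a one-point part off the
Shilov boundary as a factor. Adjoining roots and averaging over fibers are Cole's
ideas, and a version without iteration appears in \cite[Appendix]{Browder}; see
also \cite[Section~4]{CGI}. Taking roots only of functions that vanish on a
chosen set goes back to Joel Feinstein~\cite{Feinstein} and is central
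in~\cite{IP}. John Wermer~\cite{Wermer} excluded analytic discs by means of a
dense set of branch points, and our set $W\subset\C^2$ in Section~4 is of the
type he introduced. The first doubly generated algebra with a one-point part off
its Shilov boundary, also without analytic discs, was obtained by
Izzo~\cite{Izzo} by a different method. What we add is the gluing over a
Blaschke sequence and a choice of $W$ suited to it.

Section~2 fixes notation. Section~3 contains the entire proof of
Theorems~\ref{T:1} and~\ref{T:2}. Section~4 is needed only for
Theorem~\ref{T:3}.

\section{Preliminaries}

All spaces are nonempty and Hausdorff, and we regard $X$ as a dense subset of its
compactification $\tX$. We write $\|f\|_E$ for the supremum of $|f|$ on $E$. The
maximal ideal space $\ma$ of a uniform algebra $A$ is its space of characters,
and elements of $A$ are identified with their Gelfand transforms. As
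in~\cite{IP}, a restriction algebra $A|P$ carries the norm $\|\cdot\|_P$.

For compact $K\subset\C^N$, the closure of the polynomials in $C(K)$ is $P(K)$,
and its maximal ideal space is the polynomial hull $\widehat K$. For compact
$L\subset\C$, the closure in $C(L)$ of the rational functions with poles off $L$
is $R(L)$, and its maximal ideal space is $L$. The open unit disc is $D$, and the
disc algebra is $A(D)$. A map $\sigma:D\to\ma$ is \emph{analytic} if
$f\circ\sigma$ is holomorphic for all $f\in A$. An \emph{analytic disc} is an
injective analytic map.

Characters $\chi$ and $\chi'$ belong to the same \emph{Gleason part} if
$\|\chi-\chi'\|<2$. We use the standard facts that this is an equivalence
relation and that it can be tested as follows.

\begin{lemma}[{\cite[Lemma~2.6.1]{Browder}}]\label{parts}
Characters $\chi$ and $\chi'$ of a uniform algebra $A$ are in different parts
exactly when there are $f_n\in A$ with $\|f_n\|\leq1$, $\chi(f_n)=0$, and
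$|\chi'(f_n)|\to1$.
\end{lemma}

We also need a familiar fact about power sums.

\begin{lemma}\label{powers}
Let $t_1,\ldots,t_d\in\C$ and $C\geq0$. If $|t_1^k+\cdots+t_d^k|\leq d\,C^k$ for
all $k\geq1$, then $|t_j|\leq C$ for all $j$.
\end{lemma}

\begin{proof}
The rational function $\sum_j(1-t_j\zeta)^{-1}$ has a pole at $1/t_j$ whenever
$t_j\neq0$, and its Taylor series at $0$ converges for $C|\zeta|<1$.
\end{proof}

Throughout the paper, for $n\geq1$,
\[
a_n=1-2^{-n},\qquad
g_n(z)=\frac{n(1-z)}{1+n(1-z)}\prod_{k\geq n}\frac{a_k-z}{1-a_kz},\qquad g=g_1.
\]
All the factors have modulus at most $1$ on $\oD$. The Blaschke factor with index
$k$ differs from $1$ by at most $2^{2-k}/|1-z|$, and the factor in front makes
$g_n$ continuous at $1$. Thus $g_n\in A(D)$ and $\|g_n\|\leq1$, the zeros of
$g_n$ are the point $1$ and the simple zeros $a_n,a_{n+1},\ldots$, and $g_n\to1$
uniformly on compact subsets of $\oD\setminus\{1\}$.

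\section{Prescribed Gleason parts without analytic discs}

We begin with the algebra whose copies are to be glued. It does not depend on
$X$.

\begin{lemma}\label{model}
There are a uniform algebra $A$ on a compact metrizable space $W$, a point
$p\in W$, a closed set $Y\subset W\setminus\{p\}$, and a function $z\in A$ with
$\|z\|\leq1$ and $z(p)=0$, such that
\begin{enumerate}
\item[(i)] $\ma=W$,
\item[(ii)] every analytic map $D\to W$ is constant,
\item[(iii)] $\{p\}$ is a Gleason part for $A$,
\item[(iv)] $\|f\|_Y=\|f\|_W$ for all $f\in A$, and
\item[(v)] for each $n$ there is $\theta_n<1$ such that
$|f(p)|\leq\theta_n\|f\|$ for all $f\in A$ vanishing on $\{z=a_n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence $c_2,c_3,\ldots$ dense in $\oD$, and put
\[
W=\bigl\{(z,w_2,w_3,\ldots)\in\oD\times\oD\times\cdots:
2w_n^n=z(z-c_n)\text{ for all }n\geq2\bigr\}.
\]
Let $A$ be the uniform algebra on $W$ generated by the coordinates, let
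$Y=\{|z|=1\}$, and let $p$ be the origin. It is the only point of $W$ at which
$z=0$.

(i) The values of a character on the coordinates lie in $\oD$ and satisfy the
equations of $W$. The character is evaluation at the point they define.

(ii) Let $\sigma:D\to W$ be analytic. If $z\circ\sigma$ is not constant, it maps
the set where both it and its derivative are nonzero onto a nonempty open set,
which contains some $c_n$. Then $(w_n\circ\sigma)^n$ has a simple zero, which is
absurd. So $z\circ\sigma$ is constant. Each $w_n\circ\sigma$ now takes only
finitely many values and is constant too.

(iii) Let $q\neq p$. Along a subsequence on which $c_n\to0$ we have
$w_n(q)^n\to z(q)^2/2\neq0$, and hence $|w_n(q)|\to1$. As $w_n(p)=0$ and
$\|w_n\|\leq1$, Lemma~\ref{parts} applies.

(iv) Let $f$ be a polynomial in $z,w_2,\ldots,w_r$. For $\zeta\in\oD$, let
$Tf(\zeta)$ be the mean of the $r!$ values $f(\zeta,w_2,\ldots,w_r)$ obtained as
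each $w_n$ runs through the $n$th roots of $\zeta(\zeta-c_n)/2$, counted with
multiplicity. These are the values of $f$ on the fiber $\{z=\zeta\}$ of $W$, so
\begin{equation}\label{mean}
|Tf(\zeta)|\leq\|f\|_{\{z=\zeta\}}\qquad\text{and}\qquad Tf(0)=f(p).
\end{equation}
The mean of $w_n^j$ is $(\zeta(\zeta-c_n)/2)^{j/n}$ if $n$ divides $j$ and is $0$
otherwise, so $Tf$ is a polynomial in $\zeta$. By the maximum principle,
$|T(f^k)(\zeta)|\leq\|f\|_Y^k$ for all $k$ and $\zeta$. Lemma~\ref{powers} gives
$\|f\|_W\leq\|f\|_Y$, and (iv) follows by density.

(v) The linear map $T$ extends by continuity to a map $A\to A(D)$ that still
satisfies \eqref{mean}. If $f$ vanishes on $\{z=a_n\}$, then $Tf(a_n)=0$, and the
Schwarz lemma gives $|f(p)|=|Tf(0)|\leq a_n\|f\|$.
\end{proof}

For $h\in A(D)$ we write simply $h$ for the element $h\circ z$ of $A$. Functions
on $\tX$ or on $W$ will also be viewed as functions on $\tX\times W$. Let $\sA$
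be the closed subalgebra of $C(\tX\times W)$ generated by $C(\tX)$ and $A$. Then
$f(x,\cdot)\in A$ for all $f\in\sA$ and $x\in\tX$. A character of $\sA$ is a point
evaluation on $C(\tX)$ and on $A$, so it is evaluation at a point of
$\tX\times W$.

\begin{proof}[Proof of Theorem~\ref{T:1}]
Choose nonempty compact sets $X_1\subset X_2\subset\cdots$ with union $X$, and
fix $x_0\in X_1$.

\step1 We define $B$ to be the closed subalgebra of $\sA$ consisting of all $f$
such that
\begin{enumerate}
\item[(a)] $f$ is constant on $X_n\times\{q\}$ whenever $z(q)=a_n$, $n\geq1$.
\end{enumerate}
This algebra has two further properties:
\begin{enumerate}
\item[(b)] $B$ contains $A$, and $\varphi g\in B$ for all $\varphi\in C(\tX)$;
\item[(c)] for each $y\in\tX\setminus X$ and each $n$, there is a continuous
$\varphi_n:\tX\to[0,1]$ with $\varphi_n|X_n=0$, $\varphi_n(y)=1$, and
$\varphi_ng_n\in B$.
\end{enumerate}
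Property (b) holds because $g$ vanishes at every $a_n$. In (c) any Urysohn
function will do, since $\varphi_n$ vanishes on $X_k$ for $k\leq n$ and $g_n$
vanishes at $a_k$ for $k\geq n$.

\step2 We show that the evaluation map $\pi:\tX\times W\to\mb$ is onto.

Let $I=\{f\in B:f(x_0,\cdot)=0\}$, so that $B=A+I$. The set $I$ is an ideal of
$\sA$, since it consists of the functions in $\sA$ that vanish on
$\{x_0\}\times W$ and on every $X_n\times\{z=a_n\}$. Let $\chi\in\mb$. By (i),
$\chi|A$ is evaluation at some $q\in W$. If $\chi|I=0$, then $\chi=\pi(x_0,q)$.
Otherwise choose $h\in I$ with $\chi(h)=1$. Then $f\mapsto\chi(fh)$ is a
character of $\sA$ extending $\chi$, so again $\chi$ is a point evaluation.

\step3 We show that every analytic map $\sigma:D\to\mb$ is constant.

By (ii), the characters $\sigma(\zeta)$ all have the same restriction to $A$, so
$\sigma(D)\subset\pi(\tX\times\{q\})$ for some $q$. Let $f\in I$. The product of
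$f$ with $\overline{f(\cdot,q)}\in C(\tX)$ lies in $I$ and equals $|f|^2$ on
$\tX\times\{q\}$. Hence both $f\circ\sigma$ and $|f\circ\sigma|^2$ are
holomorphic, and $f\circ\sigma$ is constant. Since $B=A+I$, so is $\sigma$.

\step4 We set $K=\pi(\tX\times Y)$ and $P=\pi(X\times\{p\})$.

By (iv), $B$ is a uniform algebra on $K$. The sets $P$ and $K$ are disjoint
because $A$ separates $p$ from each point of $Y$. By (b) and the fact that
$g(0)\neq0$, the functions $f(\cdot,p)$ with $f\in B$ make up all of $C(\tX)$.
Therefore $\pi(\cdot,p)$ embeds the compact space $\tX$ in $\mb$, the set $P$ is
homeomorphic to $X$, and $B|P$ is identified with $C(\tX)|X$. As $X$ is dense,
the last algebra is isometrically isomorphic to $C(\tX)$.

\step5 We show that $P$ is the Gleason part of $\pi(x_0,p)$.

Let $x\in X_n$, and let $f\in B$ with $\|f\|\leq1$. The function
$f(x,\cdot)-f(x_0,\cdot)\in A$ has norm at most $2$ and vanishes on $\{z=a_n\}$
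by (a). By (v),
\[
|f(x,p)-f(x_0,p)|\leq2\theta_n<2.
\]
So the part contains $P$. By Step~2, any character outside $P$ is either
$\pi(y,q)$ with $q\neq p$, or $\pi(y,p)$ with $y\notin X$. Characters of the
first kind are outside the part by (iii), since $A\subset B$. For the second
kind, the functions $\varphi_ng_n$ in (c) have norm at most $1$, vanish at
$(x_0,p)$, and take the values $g_n(0)\to1$ at $(y,p)$. Lemma~\ref{parts}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
If $\tX$ is metrizable, then $C(\tX\times W)$ is separable. Hence $B$ is
separable, and $\mb$ and its subset $K$ are metrizable.
\end{proof}

\section{Prescribed Gleason parts in polynomial hulls}

To prove Theorem~\ref{T:3} we need a finitely generated $A$, and we need the
gluing to preserve finite generation. The second point requires care. Consider
the functions in $C([0,1])\otimes A(D)$ that are constant on $[0,1]\times\{0\}$.
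The functionals $f\mapsto\partial_zf(x,0)$ are infinitely many linearly
independent bounded point derivations at one point, so this algebra is not
finitely generated. (Thus the count of generators in \cite[Lemma~4.7]{IP} needs
an additional hypothesis.) We avoid the difficulty by deleting small discs near
each $a_n$. This is the classical way to destroy bounded point derivations at a
point while keeping the point in a nontrivial part; compare
\cite{Hallstrom,WermerD}.

\begin{lemma}\label{base}
There is a compact set $L\subset\oD$, containing every $a_n$ and having $0$ in
its interior, such that every $a_n$ is in the Gleason part of $0$ for $R(L)$, and
$g$ is in the closure of $g^2R(L)$.
\end{lemma}

\begin{proof}
For $n\geq1$ and $j\geq2$, delete from $\oD$ the open disc with center
$c_{nj}=a_n+2^{-n}4^{-j}$ and radius $r_{nj}=2^{-n}8^{-j}$. Let $L$ be what
remains. Its interior $U$ is $D$ with the closures of these discs and the points
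$a_n$ removed. The closed discs are disjoint and centered on the real axis, and
$U$ is connected. It contains $0$ and the circles
\[
\Gamma_n=\{|z-a_n|=2^{-n-2}\},\qquad \Gamma_{nj}=\{|z-c_{nj}|=2r_{nj}\}.
\]
For rational $h$ with poles off $L$, the residue theorem gives
\[
2\pi i\,h(a_n)=\int_{\Gamma_n}\frac{h\,dz}{z-a_n}
-\sum_{j\geq2}\int_{\Gamma_{nj}}\frac{h\,dz}{z-a_n}.
\]
Since $|z-a_n|\geq2^{-n-1}4^{-j}$ on $\Gamma_{nj}$, it follows that
\begin{equation}\label{cauchy}
|h(a_n)|\leq\|h\|_{\Gamma_n}+\sum_{j\geq2}2^{2-j}\|h\|_{\Gamma_{nj}}
\qquad\text{for all }h\in R(L).
\end{equation}
If $a_n$ and $0$ were in different parts, there would be $h_k\in R(L)$ with
$\|h_k\|\leq1$, $h_k(a_n)=0$, and $h_k(0)\to1$. By Montel's theorem and the
maximum principle, $h_k\to1$ locally uniformly on $U$. For large $k$, the
function $1-h_k$ would then violate \eqref{cauchy}.

For the last assertion, note that on $L$
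\[
\Bigl|\frac{(z-a_n)^2}{z-c_{nj}}-(z-a_n)\Bigr|
\leq(c_{nj}-a_n)+\frac{(c_{nj}-a_n)^2}{r_{nj}}\leq4^{-j}+2^{-j}.
\]
So $z-a_n$ is in the closure of $(z-a_n)^2R(L)$, and hence
$b_n=\prod_{k<n}(z-a_k)$ is in the closure of $b_n^2R(L)$. Now $g$ equals
$b_ng_n$ times an invertible element of $A(D)$, so $gg_n$ is in the closure of
$b_n^2g_n^2R(L)=g^2R(L)$. Finally, $gg_n\to g$ uniformly because $g(1)=0$.
\end{proof}

Next we fit the space $W$ into $\C^2$. To do so we ask each root equation to hold
only approximately, and we use the magnified error as the next root.

\begin{lemma}\label{model2}
Lemma~\ref{model} holds with $W\subset\C^2$, with $A=P(W)$, and with $z$ the
first coordinate, in such a way that also
\begin{enumerate}
\item[(vi)] $g$ is in the closure of $g^2A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $L$ from Lemma~\ref{base}. Let $f_2,f_3,\ldots$ be rational functions with
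poles off $L$ that form a dense subset of
\[
\sF=\{f\in R(L):f(0)=0,\ \|f\|_L\leq1/2\}.
\]
Each member of $\sF$ is then the limit of a subsequence. Write $f_n=u_n/v_n$ in
lowest terms, choose polynomials with $\alpha_nu_n+\beta_nv_n=1$, and choose
$M_n>\max\{n^{n!},\|\alpha_nv_n\|_L\}$. Define functions of
$(z,w)\in L\times\C$ by
\[
w_2=w,\qquad w_{n+1}=M_n\bigl(w_n^n-f_n(z)\bigr).
\]
Then $w_n$ is a polynomial in $w$ of degree $d_n=(n-1)!$ with coefficients in
$R(L)$. Its leading coefficient is a constant $\lambda_n\geq(n-1)^{d_n}$, so
\begin{equation}\label{growth}
\lambda_n\delta^{d_n}\to\infty\qquad\text{for every }\delta>0.
\end{equation}
The compact sets $W_n=\{|w_n|\leq1\}\subset L\times\C$ decrease, because
$|w_n|^n\leq1/2+1/M_n<1$ on $W_{n+1}$. Put $W=\bigcap W_n$, $p=(0,0)$, and
$Y=W\cap\{z\in\partial L\}$. Then
\begin{equation}\label{roots}
\|w_n^n-f_n\|_W\leq1/M_n\to0.
\end{equation}
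Since $w_n(0,w)=\lambda_nw^{d_n}$, \eqref{growth} shows that
$W\cap\{z=0\}=\{p\}$.

(vi) We claim that $A=P(W)$ contains every $w_n$ and $f_n$. The argument is the
one used to show that $R(L)$ has two generators; see \cite[Lemma~2.1]{CGI}.
Suppose that $w_n\in A$. Then
\[
v_n(\alpha_nw_n^n+\beta_n)=1+\alpha_nv_nw_{n+1}/M_n
\]
is an element of $A$ at distance less than $1$ from $1$. So $v_n$ is invertible
in $A$, and $f_n$ and $w_{n+1}$ belong to $A$. The claim follows by induction.
Consequently $h\circ z\in A$ for all $h\in R(L)$, and Lemma~\ref{base} gives
(vi).

(i) A character $\chi$ of $A$ acts on $R(L)$ as evaluation at some $\zeta\in L$.
The point $q=(\zeta,\chi(w))$ satisfies $|w_n(q)|=|\chi(w_n)|\leq1$ for all $n$.
Thus $q\in W$, and $\chi$ is evaluation at $q$.

(ii) Let $\sigma=(\sigma_1,\sigma_2):D\to W$ be analytic. If $\sigma_1$ is not
constant, choose $\zeta$ with $\sigma_1'(\zeta)\neq0$ and
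$c=\sigma_1(\zeta)\neq0$. By \eqref{roots}, a subsequence of $(w_n\circ\sigma)^n$
converges uniformly to $\sigma_1(\sigma_1-c)/4$, which has a simple zero at
$\zeta$. By Hurwitz's theorem some $(w_n\circ\sigma)^n$ has a simple zero, which
is absurd. So $\sigma_1$ is constant. If $\sigma_2$ is not, its image contains a
closed disc of some radius $\delta>0$, and Cauchy's estimate for the leading
coefficient of $w_n$ gives $\lambda_n\delta^{d_n}\leq1$ for all $n$. This
contradicts \eqref{growth}.

(iii) Along a subsequence, $w_n^n\to z/2$ on $W$, so $|w_n(q)|\to1$ for each
$q\neq p$. As $w_n(p)=0$ and $\|w_n\|_W\leq1$, Lemma~\ref{parts} applies.

(iv) For a polynomial $f$, a number $c\in\oD$, and $\zeta\in L$, let
$T_{n,c}f(\zeta)$ be the mean of $f(\zeta,w)$ over the $d_n$ roots $w$ of
$w_n(\zeta,w)=c$, counted with multiplicity. These points $(\zeta,w)$ lie in
$W_n$. Newton's identities show that $T_{n,c}f\in R(L)$, so this function attains
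its maximum modulus on $\partial L$. Given $q\in W$, take $c=w_n(q)$ and
$\zeta=z(q)$, and apply this to the powers of $f$. Lemma~\ref{powers} yields
\[
|f(q)|\leq\|f\|_{W_n\cap\{z\in\partial L\}}.
\]
By compactness the right side tends to $\|f\|_Y$, and (iv) follows.

(v) Fix $k$. By Lemmas~\ref{base} and~\ref{parts}, there is $\theta_k<1$ with
$|h(0)|\leq\theta_k\|h\|_L$ for all $h\in R(L)$ vanishing at $a_k$. Hence
$|h(0)|\leq\theta_k\|h\|_L+2|h(a_k)|$ for all $h\in R(L)$. Take $h=T_{n,0}f$, for
which $h(0)=f(p)$, and let $n\to\infty$. We obtain
\[
|f(p)|\leq\theta_k\|f\|_W+2\|f\|_{W\cap\{z=a_k\}}
\]
for all polynomials $f$, and so for all $f\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
Take $A=P(W)$ from Lemma~\ref{model2}, and define $\sA$ as in Section~3. Let
$x_1,\ldots,x_m$ denote the coordinate functions on $\tX$.

\step1 We define $B$.

We need nonempty compact sets $X_n$ increasing to $X$ and continuous maps
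$\Psi_n:\tX\to\R^l$, where $l=N-m-2$, such that $\Psi_n^{-1}(0)=X_n$ and $\Psi_n$
is constant on the fibers of $\Psi_k$ for $k\leq n$. When $l=m+1$, choose any
such sets $X_n$ and put
\[
\Psi_n(x)=\operatorname{dist}(x,X_n)\,(1,x_1,\ldots,x_m).
\]
This works because $\Psi_k$ is injective off $X_k$. If $X$ is locally compact,
so that $l=1$, then $X$ is open in $\tX$. Thus $X=\{\rho>0\}$ for some continuous
$\rho\geq0$ with maximum $1$, and we put $X_n=\{\rho\geq1/n\}$ and
$\Psi_n=\max\{1/n-\rho,0\}$.

The function
\[
e_n(z)=\frac{g(z)}{g'(a_n)(z-a_n)}
\]
belongs to $A(D)$, equals $1$ at $a_n$, and vanishes at the other zeros of $g$.
After multiplying the $\Psi_n$ by positive constants, we may assume that
$F=\sum_n\Psi_ne_n$ converges uniformly on $\tX\times W$. Let $B$ be the closed
unital subalgebra of $\sA$ generated by the $N$ functions
\[
z,\quad w,\quad x_1g,\ \ldots,\ x_mg,\quad F_1,\ \ldots,\ F_l,
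\]
where the $F_i$ are the components of $F$.

\step2 We verify properties (a)--(c) from the proof of Theorem~\ref{T:1}.

If $z(q)=a_n$, then $g(q)=0$ and $F(x,q)=\Psi_n(x)$. So the generators satisfy
(a), and hence every $f\in B$ does.

Let $J$ be the closure of the ideal $g\sA$. By (vi) and induction, $g$ is in the
closure of $g^dA$ for every $d$. If $\mu$ is a monomial of degree $d$ in
$x_1,\ldots,x_m$, then $\mu g^dA\subset B$, and therefore $\mu gA\subset B$. The
Weierstrass theorem now gives $J\subset B$, which proves (b).

For $h\in A(D)$ we have $(h-h(a_n))e_n\in gA(D)$. So modulo $J$ we have
$e_n^2\equiv e_n$ and $e_ke_n\equiv0$ for $k\neq n$, and hence
$Fe_n\equiv\Psi_ne_n$ in each component. It follows that
$\{\varphi\in C(\tX):\varphi e_n\in B\}$ is a closed unital algebra containing
the components of $\Psi_n$. By the Stone--Weierstrass theorem,
\begin{equation}\label{fibers}
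\varphi e_n\in B\quad\text{whenever $\varphi\in C(\tX)$ is constant on the fibers
of $\Psi_n$.}
\end{equation}
The function $g_n/g$ is rational, and its only poles in $\oD$ are simple ones at
$a_1,\ldots,a_{n-1}$. So modulo $J$ the function $g_n$ is a linear combination of
$e_1,\ldots,e_{n-1}$. By \eqref{fibers}, property (c) holds with
$\varphi_n=\min\{1,|\Psi_n|/|\Psi_n(y)|\}$.

\step3 We show that each $\chi\in\mb$ is evaluation at a point of $\tX\times W$.

If $\chi|J\neq0$, then $\chi$ extends to a character of $\sA$, as in Section~3.
Suppose that $\chi|J=0$, and let $\chi|A$ be evaluation at $q$. Then $g(q)=0$ and
$\chi(x_jg)=0$ for all $j$, so it suffices to find $x$ with $\chi(F)=F(x,q)$. If
$\psi$ is a component of $\Psi_k$, then by \eqref{fibers}
\[
\chi(\psi e_k)^2=\chi(\psi^2e_k)\,e_k(q),
\]
and so $\chi(\Psi_ke_k)=0$ unless $z(q)=a_k$. If $z(q)=1$, this gives
$\chi(F)=0=F(x,q)$ for every $x$. If $z(q)=a_n$, it gives
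$\chi(F)=\chi(\Psi_ne_n)$. In that case $u\mapsto\chi((u\circ\Psi_n)e_n)$ is a
character of $C(\Psi_n(\tX))$, so $\chi(F)=\Psi_n(x)=F(x,q)$ for some $x$.

\step4 We show that every analytic map $\sigma:D\to\mb$ is constant.

By (ii) and Step~3, $\sigma(D)$ consists of evaluations at points of a single set
$\tX\times\{q\}$. Any function in $B$ that is real on this set is constant along
$\sigma$. If $g(q)\neq0$, this applies to the functions $x_jg/g(q)$, which
separate the points of the set. If $g(q)=0$, it applies to $F_1,\ldots,F_l$, and
the other generators are constant on the set. In both cases $\sigma$ is constant.

\step5 We pass to $\C^N$.

Steps~4 and~5 of the proof of Theorem~\ref{T:1} used only the properties in
Lemma~\ref{model}, properties (a)--(c), and the fact that all characters are
point evaluations. They therefore apply to the present algebra $B$, which thus
satisfies the conclusion of Theorem~\ref{T:1}. Let $K\subset\C^N$ be the image of
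$\tX\times Y$ under the $N$ generators. The generators identify $B$ with $P(K)$
and $\mb$ with $\widehat K$, and the theorem follows.
\end{proof}

\end{document}
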